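\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of Dyson Brownian motion\\ on a Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guskov, Liu and Viklund proved that, for $\beta\ge1$, Dyson Brownian motion on any rectifiable Jordan curve exists as a unique strong solution and has no collisions. We give a short proof of their theorem. Collisions are excluded by Girsanov's theorem, time reversal of Brownian motion and Doob's inequality, with no use of Dirichlet forms, capacities or regularity theory for Fokker--Planck--Kolmogorov equations.
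\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Dyson's model \cite{Dyson} consists of $N$ Brownian particles on the line or the circle which repel each other logarithmically at inverse temperature $\beta$. In these two geometries the equations are well posed, and the particles never meet if $\beta\ge1$, see \cite{CL97,CL01}. Zabrodin \cite{Zabrodin} suggested placing the particles on a smooth closed contour, and Guskov, Liu and Viklund \cite{GLV} constructed the resulting process for $\beta\ge1$ on every rectifiable Jordan curve.

On such a curve the drift is only measurable, and it is singular at collisions. The usual argument against collisions, It\^o's formula for the logarithmic energy, is not available, since it needs two derivatives of the curve. The proof in \cite{GLV} goes through potential theory instead. The aim of this note is to replace it by a direct argument in stochastic calculus.

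\subsection{Main result}
Let $\Gamma\subset\mathbb{C}$ be a rectifiable Jordan curve of length $l$, and let $\gamma:\R\to\Gamma$ be its $l$-periodic counterclockwise parametrization by arc-length. Put
\[
  \rho(x)=\prod_{i<j}|\gamma(x_i)-\gamma(x_j)|^{\beta},\qquad
  D=\{x\in\R^N: x_1<\dots<x_N<x_1+l\}.
\]
Up to normalization, $\rho$ is the Coulomb gas density. Fix a periodic Borel version of $\gamma'$ with $|\gamma'|\le1$. On $\{\rho>0\}$ the weak gradient $b=\frac12\nabla\log\rho$ is then represented by
\[
  b_i(x)=\frac{\beta}{2}\sum_{j:j\ne i}\Re\left\{\frac{\gamma'(x_i)}{\gamma(x_i)-\gamma(x_j)}\right\},
\]
and we set $b=0$ elsewhere. Throughout, $B$ is a standard $N$-dimensional Brownian motion with respect to a filtration $(\mathcal{F}_t)$ satisfying the usual conditions. The following is \cite[Theorem 1.5]{GLV}.

\begin{theorem}[Existence for $\beta\ge1$]\label{thm:main}
Let $\beta\ge1$, let $z_1,\dots,z_N$ be distinct points of $\Gamma$ in counterclockwise order, and choose $x\in D$ with $\gamma(x_i)=z_i$. Then the equation
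\begin{equation}\label{eq:SDE}
  dX(t)=dB(t)+b(X(t))\,dt,\qquad X(0)=x,
\end{equation}
has a pathwise unique strong solution, and almost surely $X(t)\in D$ for all $t\ge0$. Both $X$ and $\boldsymbol{Z}=(\gamma(X_1),\dots,\gamma(X_N))$ are continuous strong Markov processes.
\end{theorem}

\noindent In the terminology of \cite{GLV}, $X$ is the parametrization process and $\boldsymbol{Z}$ is Dyson Brownian motion on $\Gamma$. The proof occupies Section~\ref{sec:existence}. The further results of \cite{GLV}, on transition densities and limit theorems, are not treated here.

\subsection{Discussion}
\subsubsection*{The approach of Guskov, Liu and Viklund}
The proof in \cite{GLV} starts from the local solution of Krylov and R\"ockner \cite{KR}. It then constructs a regular Dirichlet form and its diffusion, shows that the collision set has zero capacity by adapting \cite{Inukai}, and identifies the two processes following \cite{AKR}. Finally, it reaches every starting point by means of a transition density, obtained from the regularity theory of Fokker--Planck--Kolmogorov equations.

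\subsubsection*{Time reversal}
We truncate the potential first. The law of the truncated process then has an explicit density with respect to Brownian motion on a torus. A single identity for Brownian motion, \eqref{eq:reversal} below, shows both that this process is reversible and that it obeys a maximal inequality. Applied to the logarithm of the smallest gap, the inequality excludes collisions. No second process has to be constructed or identified.

The ideas have the following sources. The maximal inequality comes from the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, and we prove the case we need from scratch. Takeda \cite{Takeda} used this decomposition to exclude explosion of diffusions given by Dirichlet forms, and his method is the closest to ours. Using reversibility to keep a diffusion away from the zeros of its density goes back to Meyer and Zheng \cite{MZ}. The logarithmic test function is standard in capacity estimates; see \cite{AS} for a recent example. We pass from almost every to every starting point by the Markov property, as in \cite{GLV}, but take the required density from Girsanov's theorem.

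\subsubsection*{Bounded drifts}
Apart from textbook stochastic calculus, Section~\ref{sec:existence} uses only the classical strong well-posedness of equations with \emph{bounded} measurable drift. It takes the place of \cite{KR} and gives no information about collisions. Appendix~\ref{app}, which may be skipped, proves the underlying pathwise uniqueness for the drifts that occur here. Thus the construction needs no PDE estimate, even indirectly.

\section{Existence}\label{sec:existence}
The case $N=1$ is trivial, so let $N\ge2$. Replacing $\gamma$ by $\gamma(l\,\cdot)/l$ and $X$ by $X(l^2\,\cdot)/l$, we may assume that $l=1$. We identify $\Z^N$-periodic functions with functions on $\T^N=\R^N/\Z^N$. Let
\[
  r(x)=\min_{i<j}\operatorname{dist}(x_i-x_j,\Z)
\]
be the smallest gap. It is positive on $D$ and vanishes on $\partial D$. The map $\gamma$ is $1$-Lipschitz and injective modulo $1$, and $\beta\ge1$. Hence $\rho$ is Lipschitz on $\T^N$, and
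\begin{equation}\label{eq:rho}
  \rho\le r,\qquad \{\rho=0\}=\{r=0\}.
\end{equation}

\subsection{Strong local solution}
We quote Veretennikov's theorem \cite{Ver}, combined with the Yamada--Watanabe theorem in Kallenberg's form \cite{Kal}.

\begin{proposition}\label{prop:bounded}
Let $a:\R^N\to\R^N$ be bounded and Borel. For every $\mathcal{F}_0$-measurable $\xi$, the equation $dY=dB+a(Y)\,dt$, $Y(0)=\xi$, has a pathwise unique strong solution. It is given by $Y=\Phi(\xi,B)$ for a Borel map $\Phi$ depending only on $a$.
\end{proposition}

\noindent Three standard facts about $Y$ will be used.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $Y$ is strong Markov, since $Y(\sigma+\cdot)=\Phi\big(Y(\sigma),B(\sigma+\cdot)-B(\sigma)\big)$ for finite stopping times $\sigma$.
\item A process that solves the same equation up to a stopping time $\sigma$ equals $Y$ up to $\sigma$. To see this, continue it after time $\sigma\wedge t$ using $\Phi$, and apply uniqueness.
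\item By Girsanov's theorem, the law of $Y$ on $[0,T]$ has density
\[
  \exp\Big(\int_0^T a(\omega_s)\cdot d\omega_s-\frac12\int_0^T|a(\omega_s)|^2ds\Big)
\]
with respect to the law of $\xi+B$. In particular, $Y(t)$ has a Lebesgue density for $t>0$.
\end{enumerate}

For $n\ge1$, choose a smooth function $h_n$ on $[0,\infty)$ which is constant near $0$ and equals $\frac12\log u$ for $u\ge1/n$. Then $U_n=h_n\circ\rho$ is Lipschitz on $\T^N$, and $b^n=2\rho\,h_n'(\rho)\,b$ is a bounded periodic Borel version of $\nabla U_n$. On $\{\rho\ge1/n\}$ we have $e^{2U_n}=\rho$ and $b^n=b$.

Let $X^{n,x}$ be the solution with drift $b^n$ started at $x\in\R^N$, and let
\[
  \tau_n^x=\inf\{t\ge0:\rho(X^{n,x}(t))\le 1/n\}.
\]
By uniqueness, $X^{n,x+k}=X^{n,x}+k$ for $k\in\Z^N$. By (b), $X^{m,x}=X^{n,x}$ up to time $\tau^x_n$ whenever $m\ge n$. Hence $\tau_n^x$ increases to a limit $\zeta^x$, and the processes $X^{n,x}$ patch together to a solution $X^x$ of \eqref{eq:SDE} on $[0,\zeta^x)$. If $\rho(x)>0$, then $\zeta^x>0$.

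\subsection{Time reversal}
\begin{lemma}\label{lem:max}
Let $U$ and $f$ be Lipschitz functions on $\T^N$. Let $Y^x$ solve $dY=dB+\nabla U(Y)\,dt$, $Y(0)=x$, for a bounded periodic Borel version of $\nabla U$. Then, for every $T>0$,
\[
  \int_{\T^N}\E\Big[\sup_{t\le T}|f(Y^x(t))-f(x)|^2\Big]e^{2U(x)}dx\le 9T\int_{\T^N}|\nabla f|^2e^{2U}dx.
\]
\end{lemma}

\begin{proof}
Adding a constant to $U$, we may assume that $e^{2U}dx$ is a probability measure. Let $\mathsf{Q}$ be the law on $C([0,T],\T^N)$ of Brownian motion with uniform starting point, and let $\omega$ be the coordinate process. The heat kernel is symmetric, so $\mathsf{Q}$ is invariant under the reversal $(R\omega)_t=\omega_{T-t}$. For a process $A$ on this space, and for a Lipschitz function $g$ on $\T^N$, write
\[
  \widehat A_t=(A_T-A_{T-t})\circ R,\qquad I^g_t=\int_0^t\nabla g(\omega_s)\cdot d\omega_s .
\]
Note that $\widehat A=A$ if $A_t=\int_0^t\varphi(\omega_s)\,ds$, while $\widehat A=-A$ if $A_t=g(\omega_t)-g(\omega_0)$.

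\medskip
$1^\circ.$ We claim that, $\mathsf{Q}$-almost surely,
\begin{equation}\label{eq:reversal}
  I^g_t-\widehat{I^g_t}=2\big(g(\omega_t)-g(\omega_0)\big),\qquad 0\le t\le T.
\end{equation}
For smooth $g$ this follows from the preceding observation and It\^o's formula,
$I^g_t=g(\omega_t)-g(\omega_0)-\frac12\int_0^t\Delta g(\omega_s)\,ds$.
For Lipschitz $g$, take mollifications $g_k$. They converge uniformly to $g$, and since each $\omega_s$ is uniformly distributed,
\[
  \E_{\mathsf{Q}}|I^{g_k}_t-I^g_t|^2=t\int_{\T^N}|\nabla g_k-\nabla g|^2dx\to0 .
\]
As $R$ preserves $\mathsf{Q}$, the reversed integrals converge as well. So \eqref{eq:reversal} holds for each $t$, and by continuity for all $t$ at once.

\medskip
$2^\circ.$ Let $\mathsf{P}$ be the law of $Y$ modulo $\Z^N$, with initial distribution $e^{2U}dx$. By (c),
\[
  \frac{d\mathsf{P}}{d\mathsf{Q}}=\exp\Big(2U(\omega_0)+I^U_T-\frac12\int_0^T|\nabla U(\omega_s)|^2ds\Big).
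\]
For $g=U$ and $t=T$, the identity \eqref{eq:reversal} says that $2U(\omega_0)+I_T^U$ is unchanged by $R$. So is the time integral. Hence $\mathsf{P}$ is invariant under $R$. In particular $\omega_T$ has law $e^{2U}dx$, and since $T$ was arbitrary, so does every $\omega_t$.

\medskip
$3^\circ.$ Under $\mathsf{P}$, the process $M_t=I^f_t-\int_0^t(\nabla f\cdot\nabla U)(\omega_s)\,ds$ is a martingale, and by $2^\circ$
\[
  \E_{\mathsf{P}}[M_T^2]=T\int_{\T^N}|\nabla f|^2e^{2U}dx .
\]
The time integral cancels in $M-\widehat M$, so \eqref{eq:reversal} gives $2(f(\omega_t)-f(\omega_0))=M_t-\widehat M_t$. With $M^*=\sup_{t\le T}|M_t|$, it follows that
\[
  \sup_{t\le T}|f(\omega_t)-f(\omega_0)|\le\tfrac12M^*+M^*\circ R .
\]
By $2^\circ$ and Doob's inequality, the right-hand side has $L^2(\mathsf{P})$-norm at most $\frac32\|M^*\|_2\le3\|M_T\|_2$.
\end{proof}

\subsection{Strong global solution}
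\begin{proposition}\label{prop:global}
If $\rho(x)>0$, then $\zeta^x=\infty$ almost surely.
\end{proposition}

\begin{proof}
Fix $T>0$. The periodic Borel functions $q_n(x)=\Prob[\tau_n^x\le T]$ decrease to $q(x)=\Prob[\zeta^x\le T]$.

\medskip
$1^\circ.$ We first show that $q=0$ almost everywhere. For $0<\delta<1/2$, let $f=\log^+(r/\delta)$. By \eqref{eq:rho} and compactness, there is an $n$ such that $\rho>1/n$ on $\{r\ge\delta\}$. If $\zeta^x\le T$, then by time $T$ the process $X^{n,x}$ visits $\{\rho\le1/n\}$, where $f=0$. Thus
\[
  q(x)f(x)^2\le\E\Big[\sup_{t\le T}|f(X^{n,x}(t))-f(x)|^2\Big].
\]
Apply Lemma~\ref{lem:max} with $U=U_n$. Both $f$ and $\nabla f$ vanish almost everywhere outside $\{r>\delta\}$, and on this set $e^{2U_n}=\rho\le r$ and $|\nabla f|^2\le2/r^2$. Therefore
\[
  \int_{\T^N}qf^2\rho\,dx\le18T\int_{\{r>\delta\}}\frac{dx}{r}
  \le18T\sum_{i<j}2\int_\delta^{1/2}\frac{du}{u}\le18N^2T\log\frac1\delta ,
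\]
where we used that each $\operatorname{dist}(x_i-x_j,\Z)$ is uniformly distributed on $[0,1/2]$. Divide by $\log^2(1/\delta)$ and let $\delta\to0$. Since $f/\log(1/\delta)\to1$ on $\{r>0\}$, Fatou's lemma gives $\int q\rho\,dx=0$. As $\rho>0$ almost everywhere, the claim follows.

\medskip
$2^\circ.$ Now fix any $x$ with $\rho(x)>0$, and drop it from the notation. For $s>0$, the Markov property of $X^n$ gives $\Prob[s<\tau_n\le s+T]=\E[\one_{\{s<\tau_n\}}q_n(X(s))]$. Letting $n\to\infty$,
\[
  \Prob[s<\zeta\le s+T]=\E\big[\one_{\{s<\zeta\}}\,q(X(s))\big]\le\sum_n\E\big[q(X^n(s))\big]=0,
\]
by $1^\circ$ and because each $X^n(s)$ has a density. Since $\zeta>0$ and $s,T$ are arbitrary, $\zeta=\infty$ almost surely.
\end{proof}

\subsection{Back to the curve}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:global}, $X=X^x$ is a strong solution of \eqref{eq:SDE} on $[0,\infty)$ with $\rho(X(t))>0$ for all $t$. It is continuous and never meets $\partial D$, so it stays in $D$. Any other solution solves the equation with drift $b^n$ until its first visit to $\{\rho\le1/n\}$. By (b) it equals $X^{n,x}$ until that time, which is therefore $\tau_n^x$. Since $\tau_n^x\to\infty$, pathwise uniqueness follows.

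For bounded Borel $\varphi$ and $\rho(y)>0$, write $P_t^n\varphi(y)=\E[\varphi(X^{n,y}(t))]$ and $P_t\varphi(y)=\E[\varphi(X^y(t))]$. Then $P^n_t\varphi\to P_t\varphi$ pointwise, by Proposition~\ref{prop:global}. If $\sigma$ is a finite stopping time, then almost surely $X^{n,x}=X$ on $[0,\sigma+t]$ for all large $n$. So the strong Markov property (a) of $X^{n,x}$ passes to the limit by bounded convergence:
\begin{equation}\label{eq:markov}
  \E[\varphi(X(\sigma+t))\mid\mathcal{F}_\sigma]=P_t\varphi(X(\sigma)).
\end{equation}

Finally, $g(y)=(\gamma(y_1),\dots,\gamma(y_N))$ induces a homeomorphism $\T^N\to\Gamma^N$. For bounded Borel $\psi$ on $\Gamma^N$, the function $P_t(\psi\circ g)$ is periodic, so it equals $(Q_t\psi)\circ g$ for a Borel function $Q_t\psi$. With $\varphi=\psi\circ g$, the identity \eqref{eq:markov} is the strong Markov property of $\boldsymbol{Z}=g(X)$.
\end{proof}

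\begin{remark}
Any other locally bounded Borel version of $b$ in $D$ gives the same process. Indeed, by Girsanov's theorem, a solution for either version spends zero time in a given Lebesgue null set before it leaves a compact subset of $D$. It is therefore also a solution for the other version.
\end{remark}

\appendix
\section{Pathwise uniqueness for the truncated drifts}\label{app}
Proposition~\ref{prop:bounded} was applied only to $a=b^n$ (in Lemma~\ref{lem:max}, only the case $U=U_n$ was needed). These drifts have the form
\[
  b^n_i(x)=\Re\{\gamma'(x_i)F_i(x)\},\qquad
  F_i(x)=\beta\rho(x)h_n'(\rho(x))\sum_{j:j\ne i}\frac1{\gamma(x_i)-\gamma(x_j)},
\]
and $F_i$ is Lipschitz because $h_n'$ vanishes near $0$. So $b_i^n$ is rough only in the variable $x_i$. Weak existence follows from Girsanov's theorem. By \cite{Kal}, weak existence and pathwise uniqueness from deterministic starting points imply all of Proposition~\ref{prop:bounded}. The next statement can thus replace Veretennikov's theorem above.

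\begin{proposition}
Let $a:\R^N\to\R^N$ be bounded and Borel, and suppose that $|a_i(x)-a_i(y)|\le\Lambda|x-y|$ whenever $x_i=y_i$. Then pathwise uniqueness holds for $dY=dB+a(Y)\,dt$, $Y(0)=x\in\R^N$.
\end{proposition}

\noindent Step $1^\circ$ below is a weak form of an estimate of Davie \cite{Davie}, with the proof given by Shaposhnikov \cite{Sha} using the backward integral of \cite{FPS}. Interpolating between two solutions is also a familiar device, see \cite{FF}. The Lipschitz hypothesis lets us finish with scalar integrating factors.

\begin{proof}
$1^\circ.$ Fix $T>0$. For a smooth function $g$ which is bounded together with its derivatives, put $S(\omega)=\sup_{t\le T}|\int_0^t\partial_ig(\omega_s)\,ds|$. Let $W$ be Brownian motion started at $x$. Given $W(T)$, the process $V(s)=W(T-s)$ is a Brownian bridge to $x$. Hence, in its own filtration, $dV=dB'-(V-x)(T-s)^{-1}ds$ for a Brownian motion $B'$. Comparing Riemann sums with right and left endpoints,
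\[
  \int_0^t\partial_ig(W)\,ds=\langle g(W),W_i\rangle_t=-\int_{T-t}^Tg(V)\,dV_i-\int_0^tg(W)\,dW_i .
\]
Doob's inequality for the two martingale terms, and Minkowski's inequality for the drift of $V$, give
\[
  \|S(W)\|_2\le\|g\|_\infty\Big(4\sqrt T+2\sqrt T+\int_0^T\frac{\|W_i(u)-x_i\|_2}{u}\,du\Big)=8\sqrt T\,\|g\|_\infty .
\]

$2^\circ.$ Let $Y,Y'$ be two solutions. Put $H=Y'-Y$ and $Y^\theta=Y+\theta H$ for $\theta\in[0,1]$. Then $Y^\theta$ is a Brownian motion plus an adapted drift bounded by $\|a\|_\infty$. By Girsanov's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:S}
  \E[S(Y^\theta)]\le e^{T\|a\|_\infty^2/2}\|S(W)\|_2\le8\sqrt T\,e^{T\|a\|_\infty^2/2}\|g\|_\infty .
\end{equation}

$3^\circ.$ Let $a^k$ be mollifications of $a$. Then $a^k\to a$ almost everywhere, $\|a^k\|_\infty\le\|a\|_\infty$, and $|\partial_ja_i^k|\le\Lambda$ for $j\ne i$. Set
\[
  \alpha_i^k=\int_0^1\partial_ia_i^k(Y^\theta)\,d\theta,\qquad
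  A_k=\max_i\sup_{t\le T}\Big|\int_0^t\alpha_i^k\,ds\Big|,\qquad
  e_k=|a-a^k|(Y)+|a-a^k|(Y').
\]
By \eqref{eq:S} with $g=a_i^k$, we have $\sup_k\E[A_k]<\infty$. Since $Y(t)$ and $Y'(t)$ have densities for $t>0$, we also have $\E\int_0^Te_k\,dt\to0$.

The process $H$ is absolutely continuous, with $H(0)=0$ and $\dot H=a(Y')-a(Y)$. Writing $|H|_1=\sum_j|H_j|$, we get
\[
  |\dot H_i-\alpha_i^kH_i|\le\Lambda|H|_1+e_k\qquad\text{for almost every }t.
\]
Variation of constants gives $|H(t)|_1\le K_k\int_0^t(\Lambda|H|_1+e_k)\,ds$, where $K_k=Ne^{2A_k}$. By Gronwall's lemma,
\[
  \sup_{t\le T}|H(t)|_1\le K_ke^{\Lambda TK_k}\int_0^Te_k\,dt .
\]
The sequence $(K_k)$ is tight, so the right-hand side tends to $0$ in probability. Hence $H=0$.
\end{proof}

\end{document}
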